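\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\OM}{\Omega}
\newcommand{\bdy}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Omc}{\overline{\Omega}^{\infty}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Local and global visibility]{Local and global visibility for the Kobayashi distance:
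when is hyperbolic imbedding needed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masanta proved that the boundary of a Kobayashi hyperbolic domain in a complex manifold is visible
exactly when it is locally visible and the domain is hyperbolically imbedded. We settle whether the
last condition is needed. It is redundant, in every complex manifold, when the components of the
boundary are compact. In general it can be replaced by a condition at infinity. It cannot be dropped
altogether: for each $n\geq 2$ we construct a Kobayashi complete domain in $\C^n$ whose boundary is
locally visible but is not even weakly visible. We also prove a Wolff--Denjoy-type theorem for weakly
visible domains that does not assume tautness.
\end{abstract}

\keywords{Hyperbolic imbedding, Kobayashi distance, visibility, Wolff--Denjoy theorem}
\subjclass[2020]{Primary: 32F45, 32Q45; Secondary: 32H50, 32E20}
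\maketitle

\section{Introduction and statement of results}\label{S:intro}

A domain has the visibility property of Bharali--Zimmer \cite{BZ1,BZ2} if nearly shortest paths
between points close to two different boundary points cannot stay close to the boundary. The usual
tests for this property inspect the boundary one small piece at a time, so it is natural to ask
whether the property itself is local. We answer this question in the setting of Masanta \cite{Ma},
that of Kobayashi hyperbolic domains in arbitrary complex manifolds.

We write $K_\OM$ for the Kobayashi distance and $k_\OM$ for the Kobayashi metric, with
$k_\D(\zeta;v)=|v|/(1-|\zeta|^2)$. A \emph{disc in $Z$} is a holomorphic map on $\D$ with image in $Z$.

\begin{definition}[\cite{Ma}]\label{D:vis}
Let $\OM\varsubsetneq X$ be a Kobayashi hyperbolic domain in a complex manifold.
\begin{itemize}[leftmargin=25pt]
\item[$(a)$] For $\lambda\geq1$ and $\kappa\geq0$, a \emph{$(\lambda,\kappa)$-almost-geodesic} is an
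absolutely continuous path $\gamma:[0,T]\to\OM$ with $k_\OM(\gamma;\gamma')\leq\lambda$ a.e.\ and
\[
\lambda^{-1}|s-t|-\kappa\leq K_\OM(\gamma(s),\gamma(t))\leq\lambda|s-t|+\kappa\quad\text{for all }s,t.
\]
\item[$(b)$] Two distinct points of $\bdy\OM$ form a \emph{visible pair for $K_\OM$} if they have
neighbourhoods, with disjoint closures, such that for each $\lambda$ and $\kappa$ some compact subset
of $\OM$ meets all the $(\lambda,\kappa)$-almost-geodesics from one neighbourhood to the other. If all
pairs are visible, $\bdy\OM$ is \emph{visible}.
\item[$(c)$] $\bdy\OM$ is \emph{locally visible at $p$} if $p$ has neighbourhoods $V\subseteq U$ such
that $D=U\cap\OM$ is connected and any two distinct points of $V\cap\bdy\OM$ form a visible pair for
$K_D$. It is \emph{locally visible} if this holds at every $p\in\bdy\OM$.
\end{itemize}
Restricting to $\lambda=1$ gives the corresponding \emph{weak} notions.
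\end{definition}

Recall that $\OM$ is \emph{hyperbolically imbedded} in $X$ if any two distinct points of
$\overline\OM$ have neighbourhoods $V_1,V_2$ with $K_\OM(V_1\cap\OM,V_2\cap\OM)>0$. Our starting point
is the following.

\begin{result}[{\cite[Theorems~1.5 and~1.6]{Ma}}]\label{R:Ma}
Let $\OM\varsubsetneq X$ be a Kobayashi hyperbolic domain. Then $\bdy\OM$ is visible (resp., weakly
visible) if and only if it is locally visible (resp., locally weakly visible) and $\OM$ is
hyperbolically imbedded in $X$.
\end{result}

The local-to-global problem was first studied, for bounded domains in $\C^n$, by Bracci \emph{et al.}
\cite{BGNT}. The later results that allow unbounded domains assume a separation property akin to
hyperbolic imbedding. Nikolov--\"Okten--Thomas \cite{NOT} assume hyperbolicity at boundary points,
Chandel \emph{et al.} \cite{CGMS} assume their boundary separation property, and a similar hypothesis
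appears in the localization theorems of Sarkar \cite{Sa} and Rawat--Sarkar \cite{RS}. A visible domain
is always hyperbolically imbedded. So the question is whether \emph{local} visibility already forces
this.

\subsection{A sharper local-to-global theorem}
Local visibility does force everything except a condition at infinity. For $X=\C^n$, this condition is
\cite[Definition~1]{NOT}.

\begin{definition}\label{D:hyp}
A domain $\OM\varsubsetneq X$ is \emph{hyperbolic at $p\in\bdy\OM$} if there are a neighbourhood $V$ of
$p$, a number $r\in(0,1)$ and a compact set $L\subseteq X$ such that $f(r\D)\subseteq L$ for each disc
$f$ in $\OM$ with $f(0)\in V$.
\end{definition}

The set $L$ may be as large as we please. In particular, the condition is vacuous if $\OM\Subset X$.

\begin{theorem}\label{T:local}
Let $X$ be a complex manifold and $\OM\varsubsetneq X$ a Kobayashi hyperbolic domain. The following
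are equivalent:
\begin{itemize}[leftmargin=25pt]
\item[$(a)$] $\bdy\OM$ is visible (resp., weakly visible).
\item[$(b)$] There is a totally disconnected set $S\subseteq\bdy\OM$ such that, at each point of
$\bdy\OM\setminus S$, $\bdy\OM$ is locally visible (resp., locally weakly visible) and $\OM$ is
hyperbolic.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C:compact}
Let $X$ and $\OM$ be as above. Suppose that every connected component of $\bdy\OM$ is compact (e.g.,
$\OM\Subset X$), or that $\dim X=1$. Then $\bdy\OM$ is visible (resp., weakly visible) if and only if
it is locally visible (resp., locally weakly visible) outside a totally disconnected set.
\end{corollary}

For $X=\C^n$, Theorem~\ref{T:local} is essentially contained in \cite{NOT,CGMS}, since there Montel's
theorem makes hyperbolic imbedding automatic on bounded sets. This is false in a general manifold. For
that reason the statement on relatively compact domains in \cite[Theorem~1.10]{Ma} requires $X$ to be
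hyperbolic, Stein, or a suitable bundle or covering over such a manifold. Corollary~\ref{C:compact}
needs no assumption on $X$. The new point is that local visibility excludes Brody curves.

\subsection{Visibility is not a local property}
One would like to remove the condition at infinity too. Our principal result shows that this is
impossible in every dimension not covered by Corollary~\ref{C:compact}, even if $X=\C^n$ and $\OM$ is
Kobayashi complete. We write $B(x,R)$ for open Euclidean balls, and $B_R=B(0,R)$.

\begin{theorem}\label{T:example}
For each $n\geq2$ there is a Kobayashi complete domain $\OM\varsubsetneq\C^n$ with the following
properties.
\begin{itemize}[leftmargin=25pt]
\item[$(a)$] For every $R>0$ there is a bounded domain $D\subset\OM$, with $D\cap B_R=\OM\cap B_R$, such
that any two distinct points of $B_R\cap\bdy\OM$ form a visible pair for $K_D$. In particular,
$\bdy\OM$ is locally visible.
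\item[$(b)$] There are distinct points $p,q\in\bdy\OM$ and sequences $x_j\to p$, $y_j\to q$ in $\OM$
with $K_\OM(x_j,y_j)\to0$. The pair $(p,q)$ is not weakly visible.
\end{itemize}
\end{theorem}

The construction has three stages. In Section~\ref{S:curves} we produce entire curves whose parts in a
given ball contain only very small discs. Travel along such a curve is free for the global distance,
but expensive for the local one. In Section~\ref{S:skeleton} we connect pieces of these curves by a
tree-like system of thin strips, which provide cheaper local routes through the interior. In
Section~\ref{S:thick} we thicken the resulting singular curve to a domain. We claim no regularity for
$\bdy\OM$, and we do not know whether there is an example with smooth boundary.

\subsection{Iteration}
The Wolff--Denjoy-type theorem \cite[Theorem~6.2]{Ma} concerns taut domains with weakly visible
boundary. In Section~\ref{S:WD} we show that tautness is not needed. Together with
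Corollary~\ref{C:compact}, this gives such a theorem for relatively compact hyperbolic domains in any
manifold, under a purely local assumption on the boundary.

\section{Metrical preliminaries}\label{S:prelim}

\begin{result}\label{R:basic}
Let $\OM\subseteq X$ be a Kobayashi hyperbolic domain.
\begin{itemize}[leftmargin=25pt]
\item[$(a)$] \cite{Ro,Ve} $K_\OM$ induces the manifold topology, and $K_\OM(x,y)$ is the infimum of the
$k_\OM$-lengths of the absolutely continuous paths from $x$ to $y$.
\item[$(b)$] \cite[Proposition~2.8]{Ma} For each $\kappa>0$, any two points of $\OM$ are joined by a
$(1,\kappa)$-almost-geodesic.
\item[$(c)$] \cite{Ro} If $D\varsubsetneq\OM$ is a subdomain, then
$k_D(x;v)\leq\coth\big(K_\OM(x,\OM\setminus D)\big)k_\OM(x;v)$ for $x\in D$.
\end{itemize}
\end{result}

\begin{result}[Brody \cite{Br}]\label{R:Brody}
Let $\|\cdot\|$ be a continuous Hermitian metric on a complex manifold, and let $f$ be a disc with
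$\|f'(0)\|>c>0$. Then there is a disc $g$ in $f(\D)$ with
$\|g'(0)\|=\sup_{\zeta\in\D}(1-|\zeta|^2)\|g'(\zeta)\|=c$.
\end{result}

A sequence of paths \emph{escapes from $\OM$} if each compact subset of $\OM$ meets only finitely many
of them. Taking relatively compact neighbourhoods in Definition~\ref{D:vis} and passing to subsequences,
we get the following reformulation.
\begin{itemize}[leftmargin=30pt]
\item[$(*)$] $\bdy\OM$ is visible if and only if, for all $\lambda$ and $\kappa$, no escaping sequence
of $(\lambda,\kappa)$-almost-geodesics has endpoints converging to two distinct points of $\bdy\OM$.
The same holds for weak visibility, with $\lambda=1$.
\end{itemize}
We shall also use two immediate facts. First, an absolutely continuous path $[0,\ell]\to\OM$ of
$k_\OM$-speed at most $1$ is a $(1,\ell)$-almost-geodesic. Secondly, if $\gamma$ is a
$(\lambda,\kappa)$-almost-geodesic, $o\in\OM$, and $t_0$ minimizes $K_\OM(o,\gamma(\cdot))$, then
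\begin{equation}\label{E:depth}
2K_\OM(o,\gamma(t))\geq K_\OM(\gamma(t_0),\gamma(t))\geq\lambda^{-1}|t-t_0|-\kappa .
\end{equation}
For an open or analytic set $Z$, $K_Z$ denotes the pseudodistance defined by chains of discs in $Z$.
It is $+\infty$ between different components.

\section{The proofs of Theorem~\ref{T:local} and Corollary~\ref{C:compact}}\label{S:local}

\begin{proof}[The proof of Theorem~\ref{T:local}]
If $(a)$ holds, we take $S=\emptyset$ and $U=V=X$. By Result~\ref{R:Ma}, $\OM$ is hyperbolically
imbedded, and so it is hyperbolic at every boundary point.

Assume $(b)$. We may suppose that $X$ is connected. Fix a complete Hermitian metric $\|\cdot\|$ on $X$,
with distance $d_X$.

\step{Claim.} \emph{Each $p\in\bdy\OM\setminus S$ has a neighbourhood on which
$k_\OM\geq c\|\cdot\|$ for some $c>0$.}

\smallskip\noindent\emph{Proof of Claim.}
If not, there are discs $f_\nu$ in $\OM$ with $f_\nu(0)\to p$ and $\|f_\nu'(0)\|\to\infty$. As $\OM$ is
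hyperbolic at $p$, we may rescale them so that they lie in a fixed compact subset of $X$.
Result~\ref{R:Brody} and the Arzel\`a--Ascoli theorem then give holomorphic maps $g_\nu:\nu\D\to\OM$
which, along a subsequence, converge locally uniformly to a non-constant map $g:\C\to\overline\OM$.
For $\zeta,\zeta'\in g^{-1}(\OM)$,
\[
K_\OM(g(\zeta),g(\zeta'))=\lim_{\nu\to\infty}K_\OM(g_\nu(\zeta),g_\nu(\zeta'))=0 .
\]
So $g$ is constant on the open set $g^{-1}(\OM)$, which must therefore be empty.

Thus $g(\C)$ is a connected subset of $\bdy\OM$ with more than one point, and it contains a point
$g(\zeta_0)\notin S$. Let $U,V,D$ be as in Definition~\ref{D:vis}$(c)$ for this point. Choose a round
disc $\Delta$ centered at $\zeta_0$ with $g(\overline\Delta)\subset V$, and $\zeta_1\in\Delta$ with
$g(\zeta_1)\neq g(\zeta_0)$. For large $\nu$, $g_\nu(\Delta)\subset D$. Let $\sigma:[0,\ell]\to\Delta$
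be the hyperbolic geodesic from $\zeta_0$ to $\zeta_1$. The paths $g_\nu\circ\sigma$ are
$(1,\ell)$-almost-geodesics of $D$, they escape from $D$, and their endpoints converge to distinct
points of $V\cap\bdy\OM$. This contradicts local weak visibility.\hfill$\blacktriangleleft$

\medskip
Suppose that $(a)$ fails, and let $(\gamma_\nu)$ be an escaping sequence of
$(\lambda,\kappa)$-almost-geodesics as in $(*)$, with $\lambda=1$ in the weak case. Stop each
$\gamma_\nu$ when it first leaves a small ball about the limit of the initial points. Along a
subsequence, the images converge in the Hausdorff sense to a continuum in $\bdy\OM$ with more than one
point. This continuum contains some $p\notin S$.

Let $U,V,D$ be as in Definition~\ref{D:vis}$(c)$ for $p$, and let $\mathcal B_r$ be the closed
$d_X$-ball of radius $r$ about $p$. Fix $r$ so small that $\mathcal B_{3r}\subset V$, that the Claim
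holds on $\mathcal B_{3r}$, and that $\mathcal B_r$ does not contain the continuum. Passing to subarcs
and to a subsequence, we may assume that the $\gamma_\nu$ lie in $\mathcal B_r$ and that their
endpoints converge to distinct points of $\bdy\OM$. It now suffices to reparametrize the $\gamma_\nu$
as almost-geodesics of $D$ with fixed constants, keeping $\lambda=1$ in the weak case.

We may assume that $D\neq\OM$. Put $\theta(x)=\coth K_\OM(x,\OM\setminus D)$. By the Claim and
Result~\ref{R:basic}, on $\mathcal B_{2r}\cap\OM$ we have
\begin{equation}\label{E:royden}
k_D\leq\theta\,k_\OM\quad\text{and}\quad 1\leq\theta\leq A:=\coth(cr).
\end{equation}
Since $K_D\geq K_\OM$, the $\gamma_\nu$ are $(A\lambda,\kappa)$-almost-geodesics of $D$. This settles
the case of visibility.

For the weak case we adapt an estimate of Sarkar \cite{Sa}. Fix $o\in D$. There is a constant $C$ such
that
\begin{equation}\label{E:gromov}
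K_D(x,y)\geq K_D(o,x)-C\quad\text{for }x\in\mathcal B_r\cap\OM,\ y\in\bdy\mathcal B_{2r}\cap\OM .
\end{equation}
Indeed, each point $z$ of a $(1,1)$-almost-geodesic of $D$ from $x$ to $y$ satisfies
$K_D(o,z)\geq K_D(o,x)-K_D(x,y)-1$. So a failure of \eqref{E:gromov} would yield an escaping sequence
of such paths, with endpoints converging to distinct points of $V\cap\bdy\OM$.

A path from $\mathcal B_r$ to $\OM\setminus D$ must reach $\bdy\mathcal B_{2r}$. Hence
\eqref{E:royden} and \eqref{E:gromov} give
\[
K_\OM(x,\OM\setminus D)\geq A^{-1}\big(K_\OM(o,x)-C\big)\quad\text{for }x\in\mathcal B_r\cap\OM .
\]
By \eqref{E:depth}, there are times $t_\nu$ and a constant $C'$ with
$\theta(\gamma_\nu(t))-1\leq C'e^{-|t-t_\nu|/A}$. So $\int(\theta\circ\gamma_\nu-1)\,dt\leq C''$ for all
$\nu$. Reparametrize $\gamma_\nu$ by $s(t)=\int_0^t\theta\circ\gamma_\nu$. Its $k_D$-speed becomes at
most $1$, while
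\[
K_D(\gamma_\nu(t),\gamma_\nu(t'))\geq|t-t'|-\kappa\geq|s(t)-s(t')|-\kappa-C''.
\]
We obtain $(1,\kappa+C'')$-almost-geodesics of $D$, as required.
\end{proof}

\begin{proof}[The proof of Corollary~\ref{C:compact}]
It is enough to show that $\OM$ is hyperbolic at each $p\in\bdy\OM$. Suppose the component of $\bdy\OM$
containing $p$ is compact. As $\bdy\OM$ is locally compact, this component lies in a compact, relatively
open subset of $\bdy\OM$. Hence $p$ has an open neighbourhood $O\Subset X$ with
$\bdy O\cap\bdy\OM=\emptyset$. The set $\bdy O\cap\OM$ is compact, so it is at positive
$K_\OM$-distance from $V\cap\OM$ for a small neighbourhood $V$ of $p$. Thus Definition~\ref{D:hyp} holds
with $L=\overline O$.

Now let $X$ be a connected Riemann surface. If $X$ is compact there is nothing to prove, and if $X$ is
hyperbolic we use $K_X\leq K_\OM$. Otherwise $X$ is $\C$ or $\C\setminus\{0\}$. Then the discs in $\OM$
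omit three points of the sphere, and Montel's theorem applies.
\end{proof}

\section{Entire curves containing only small discs}\label{S:curves}

Call a proper holomorphic map $\varphi:\C\to\C^n$ a \emph{simple curve} if, for all $\zeta$ outside a
finite set of \emph{exceptional parameters}, $\varphi'(\zeta)\neq0$ and
$\varphi^{-1}(\varphi(\zeta))=\{\zeta\}$. Such a map is the normalization of its image. So each
non-constant disc in $\varphi(\C)$ lifts to a disc in $\C$.

The recursion in the next proof is of Rudin--Shapiro type. Pushing the boundary of a disc in orthogonal
directions is a familiar way of building proper discs; see \cite{FG}.

\begin{lemma}\label{L:poly}
Let $R\geq2$ and $\eps>0$. There is a polynomial simple curve $P:\C\to\C^2$, with $P(0)=(1,0)$ and
$|P|>1/2$ on $\C$, such that $|f'(0)|\leq\eps$ for every disc $f$ in $P(\C)\cap B_R$.
\end{lemma}

\begin{proof}
Put $\beta=\min\{1/4,\eps/(4R)\}$ and $r_i=(1+\beta^2)^{i/2}$. Let $m$ be the first index with
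$r_m\geq R$, so that $m\geq2$ and $r_m\leq2R$. Define polynomial maps $P_i=(p_i,q_i)$, $i\leq m$, by
$P_1(\zeta)=(1,\beta\zeta)$ and
\[
P_{i+1}=P_i+E_i,\qquad
E_i(\zeta)=\beta\zeta^{N_i}\Big(-\overline{q_i(1/\bar\zeta)},\ \overline{p_i(1/\bar\zeta)}\Big),
\]
where $N_i>\deg P_i+2$. On $\bdy\D$, $E_i$ is orthogonal to $P_i$ and $|E_i|=\beta|P_i|$. Hence
$|P_i|=r_i$ on $\bdy\D$.

We choose the $N_i$ inductively so that
\begin{equation}\label{E:bloch}
|P_i|>1/2\quad\text{and}\quad(1-|\zeta|^2)|P_i'(\zeta)|<\eps\quad\text{on }\overline\D .
\end{equation}
This holds for $i=1$; assume it for $i$. Whatever $N_i$ is, the maximum principle and the Schwarz--Pick
lemma give $|E_i|\leq r_i/4$ and $(1-|\zeta|^2)|E_i'|\leq\beta r_i\leq\eps/2$ on $\overline\D$. On some
annulus $t\leq|\zeta|\leq1$ we have $|P_i|>3r_i/4$ and $(1-|\zeta|^2)|P_i'|<\eps/2$. So
\eqref{E:bloch} holds for $P_{i+1}$ on this annulus. On $|\zeta|\leq t$, both $E_i$ and $E_i'$ tend
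uniformly to $0$ as $N_i\to\infty$. So \eqref{E:bloch} holds there too if $N_i$ is large.

Let $P=P_m$. The Hermitian product $\langle P(\zeta),P(1/\bar\zeta)\rangle$ is holomorphic on
$\C\setminus\{0\}$ and equals $r_m^2$ on $\bdy\D$, hence everywhere. As $|P|\leq r_m$ on $\overline\D$,
it follows that $|P|\geq r_m\geq R$ outside $\D$.

Each $P_i$ is $(1,\beta\zeta)+O(\zeta^2)$ at $0$. Therefore $\deg q_m=N_{m-1}$ and
$\deg p_m=N_{m-1}-1$. The degree of $\C(\zeta)$ over $\C(p_m,q_m)$ divides both numbers, so it is $1$.
Thus $P$ is birational onto its image, and is a simple curve. A non-constant disc in $P(\C)\cap B_R$ is
then $P\circ\hat f$, where $\hat f(\D)\subseteq\D$. The Schwarz--Pick lemma and \eqref{E:bloch} complete
the proof.
\end{proof}

We need these curves to avoid a given set. For this we use a standard consequence of
Anders\'en--Lempert theory.

\begin{result}[\cite{FR}; see {\cite[Chapter~4]{Fo}}]\label{R:AL}
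Let $n\geq2$, let $Q\subset\C^n$ be compact and polynomially convex, and let $a,b\notin Q$. Then there
is an automorphism $\Phi$ of $\C^n$ with $\Phi(a)=b$ and $|\Phi(z)-z|<1$ on $Q$.
\end{result}

\begin{lemma}\label{L:curve}
Let $n\geq2$, let $Q\subset\C^n$ be compact and polynomially convex, and let $a\notin Q$ and
$R,\eps>0$. There is a simple curve $\varphi:\C\to\C^n\setminus Q$, with $\varphi(0)=a$, such that
$|f'(0)|\leq\eps$ for every disc $f$ in $\varphi(\C)\cap B_R$.
\end{lemma}

\begin{proof}
Apply Result~\ref{R:AL} with $b=(t,0,\dots,0)$ and $t$ large, and then divide by $t$. This gives an
automorphism $\Phi$ with $\Phi(Q)\subset B_{1/2}$ and $\Phi(a)=(1,0,\dots,0)$. Choose $R_1\geq2$ with
$\Phi(B_R)\subset B_{R_1}$, and let $C$ bound the differential of $\Phi^{-1}$ on $B_{R_1}$. Let $P$ be
given by Lemma~\ref{L:poly} for $R_1$ and $\eps/C$, and put $\varphi=\Phi^{-1}\circ(P,0,\dots,0)$.
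\end{proof}

\section{A one-dimensional model}\label{S:skeleton}

In this section we build a singular curve that behaves like the domain of Theorem~\ref{T:example}.

\begin{proposition}\label{P:skeleton}
Let $n\geq2$. There exist a domain $W\subseteq\C^n\setminus\{0\}$, a connected closed complex curve
$\Sigma\subset W$, a point $o\in\Sigma$, and a non-increasing function $\omega:\R\to(0,\infty)$ with
\begin{equation}\label{E:omega}
\int_0^\infty\omega(t)\,dt<\infty,\qquad\omega(t+s)\geq e^{-s/2}\omega(t)\quad(s\geq0),
\end{equation}
such that the following hold.
\begin{itemize}[leftmargin=25pt]
\item[$(a)$] There is a continuous function $\tau>0$ on $W$ such that the metric $|v|/\tau(x)$ is
complete and $|f'(0)|\leq\tau(f(0))$ for every disc $f$ in $\Sigma$.
\item[$(b)$] For each $R>0$ there are $R'>R$ and $C>0$ such that $h:=K_{\Sigma\cap B_{R'}}(o,\cdot)$ is
finite on $\Sigma\cap B_R$, and $|f'(0)|\leq C\omega(h(f(0)))$ for every disc $f$ in $\Sigma\cap B_R$.
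\item[$(c)$] There are $x_j,y_j\in\Sigma$ with $x_j\to0$, $|y_j|=1$ and $K_\Sigma(x_j,y_j)\to0$.
\end{itemize}
\end{proposition}

\subsection{Pieces}
A \emph{piece} is a set $A=\varphi(\Delta)$, where $\varphi$ is a simple curve and $\Delta$ is a bounded
convex domain with no exceptional parameter on its boundary. We call $\varphi(\C)$ the \emph{carrier}
of $A$, and $\varphi(\bdy\Delta)$ its \emph{edge}. We use two kinds of pieces. In a \emph{round piece},
$\varphi$ comes from Lemma~\ref{L:curve} and $\Delta$ is a round disc. The \emph{strip of width $r$ from
$a$ to $b$} consists of the points of the complex line through $a$ and $b$ that are at distance less
than $r$ from the segment $[a,b]$.

Let $y$ be a point of such a strip $A$, at distance $\varrho$ from the edge. Comparison with a
half-plane, and with inscribed discs, shows that every disc $f$ in $A$ with $f(0)=y$ satisfies
\begin{equation}\label{E:strip}
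|f'(0)|\leq2\varrho,\qquad\text{and that}\qquad K_A(y,b)\leq|a-b|/r+\log(r/\varrho).
\end{equation}
If $y\in[a,b]$, then $\varrho=r$ and the logarithm vanishes.

A family of pieces is \emph{in good position} if the carriers are distinct and miss $0$, and no edge
meets the closure of another piece.

\begin{lemma}\label{L:attach}
Consider a finite family in good position. Let $a\neq0$ lie on no edge and on no carrier of a strip,
let $z$ be a point of a strip $A$ of the family, and let $\eps>0$. Then there are $b\in A$ arbitrarily
close to $z$, and $r\in(\eps/2,\eps)$, such that adding the strip of width $r$ from $a$ to $b$ preserves
good position.
\end{lemma}

\begin{proof}
The complex lines through $a$ that meet an edge, contain $0$, or are carriers form a subset of
$\mathbb P^{n-1}$ of zero two-dimensional Hausdorff measure. The lines through $a$ and points of $A$
near $z$ form an open subset of a projective line. So we can choose $b$ whose line is in the second set
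but not in the first. This line meets the closures of the old pieces in finitely many points. Choose
$r$ so that the new edge misses them.
\end{proof}

\subsection{The construction}
For $j=0,1,2,\dots$ we construct finitely many \emph{pieces of level $j$}, numbers $\eps_j$ and $R_j$,
and a polynomially convex compact set $Q_j\not\ni0$ containing all pieces of level at most $j$. The
whole family is kept in good position.

Level $0$ consists of one strip whose carrier misses $0$. Let $o$ be a point of it and $Q_0$ its
closure, and put $\eps_0=1/10$ and $R_0=1$. For $j\geq1$ we proceed as follows.

\step{Step 1.} Choose $0<\eps_j\leq\eps_{j-1}/2$ so small that the polynomial hull $Q'_{j-1}$ of
$\{\dist(\cdot,Q_{j-1})\leq3\eps_j\}$ misses $0$. Choose $R_j\geq R_{j-1}+1$ with
$Q'_{j-1}\subset B_{R_j-1}$.

\step{Step 2.} Pick $x_j\notin Q'_{j-1}$ with $0<|x_j|<1/j$. Let $\varphi_j$ be given by
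Lemma~\ref{L:curve} for the polynomially convex set $Q'_{j-1}\cup\{0\}$, the point $x_j$, and the numbers
$R_j$, $\eps_j$. Choose $\zeta_j$ so that $y_j=\varphi_j(\zeta_j)$ has norm $1$. The round piece of level
$j$ is $A_j=\varphi_j(\Delta_j)$, where $\Delta_j$ is a disc centered at $0$ that contains $j\zeta_j$,
$\varphi_j^{-1}(\overline B_{R_j})$ and all exceptional parameters.

\step{Step 3.} Choose finite sets $F_j\subset A_j$ and $Z_j\subset\C^n\setminus(Q'_{j-1}\cup\{0\})$ such
that
\begin{align*}
K_{A_j\cap B(y,1)}(y,F_j)&<1&&\text{for }y\in A_j\cap\overline B_{R_j},\\
\dist(y,Z_j)&<\eps_j&&\text{for }y\in\overline B_{R_j}\setminus Q'_{j-1}.
\end{align*}
We do this with room to spare, so that the points may be moved slightly (those of $F_j$ within $A_j$).

\step{Step 4.} Treat the points $a\in F_j\cup Z_j$ one at a time. Move $a$ slightly so that
Lemma~\ref{L:attach} applies, and add a strip of width in $(\eps_j/2,\eps_j)$ from $a$ to a point $b$ of
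a strip of level $j-1$. These are the strips of level $j$. For $j=1$, any admissible $b$ will do.

For $j\geq2$, let $\hat a$ be the point of $\overline B_{R_{j-1}}$ nearest to $a$. The segment
$[\hat a,a]$ is either the single point $a\notin Q'_{j-1}$, or it lies outside $B_{R_{j-1}}$. In both
cases it misses $Q'_{j-2}$. So there is $z\in Z_{j-1}$ with $|z-\hat a|<\eps_{j-1}$. Let $A$ be the strip
of level $j-1$ that starts at $z$. We take $b\in A$ so close to $z$ that
\begin{equation}\label{E:b}
|b-\hat a|<\eps_{j-1}\quad\text{and}\quad K_A(b,z)<1 .
\end{equation}
The closure of the new strip is within distance $2\eps_{j-1}$ of $[\hat a,a]$, so it misses $Q_{j-2}$.
If $\hat a=a$, we call the strip \emph{short}; its diameter is then less than $2\eps_{j-1}$. A strip that
is not short misses $B_{R_{j-1}-1}$.

\step{Step 5.} Let $Q_j$ be the polynomial hull of the union of $Q'_{j-1}$ and the closures of the pieces
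of level $j$. To see that $0\notin Q_j$, take an entire function $g$ with $g(0)=1$ that vanishes on the
carriers of level $j$, and a polynomial $q$ with $q(0)=1>\max_{Q'_{j-1}}|q|$. For large $N$, the function
$gq^N$ separates $0$ from that union.

\subsection{The proof of Proposition~\ref{P:skeleton}}
The set $W_0=\bigcup_jQ_j$ is open, because $Q_{j-1}$ lies in the interior of $Q_j$. Pieces of level
$j\geq2$ miss $Q_{j-2}$, so the pieces form a locally finite family in $W_0$. Let $\Sigma$ be their union,
and $\Gamma$ the union of their edges. Then $\Gamma$ is closed in $W_0$ and disjoint from $\Sigma$. The
pieces of level at most $j$ have a connected union, for each $j$. Let $W$ be the component of
$W_0\setminus\Gamma$ containing $\Sigma$.

The set $\Sigma$ is a closed complex curve in $W$, and its irreducible components are the pieces. Hence a
non-constant disc $f$ in $\Sigma$ lies in a single piece $A=\varphi(\Delta)$, and $f=\varphi\circ\hat f$
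for a disc $\hat f$ in $\Delta$. As $\Delta$ is convex,
\begin{equation}\label{E:edge}
|f'(0)|\leq C_A\dist(\hat f(0),\bdy\Delta)\leq C_A'\dist(f(0),\Gamma).
\end{equation}
The second inequality holds because $\bdy\Delta$ contains no exceptional parameter and the other edges
are at positive distance from $\overline A$.

Part $(c)$ is clear, since $K_\Sigma(x_j,y_j)\leq\tanh^{-1}(1/j)$ for $j\geq2$.

\step{Proof of $(a)$.} The only pieces meeting $\{0<\dist(\cdot,Q_{j-1})<3\eps_j\}$ are strips of level
at least $j$. By \eqref{E:strip}, discs in $\Sigma$ centered in this open set have
$|f'(0)|\leq2\eps_j$. The compact shells
\[
\Lambda_j=\{\eps_j\leq\dist(\cdot,Q_{j-1})\leq2\eps_j\}
\]
are disjoint and locally finite in $W_0$. By \eqref{E:edge} and a partition of unity, there are positive
continuous functions $\tau_1$ and $c$ on $W_0$, with $\tau_1\leq3\eps_j$ on $\Lambda_j$, such that
\[
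\tau:=\min\{\tau_1,\ c\dist(\cdot,\Gamma)\}
\]
satisfies $|f'(0)|\leq\tau(f(0))$ for all discs $f$ in $\Sigma$.

Consider a path that leaves every compact subset of $W$. If it lies in no $Q_j$, it crosses infinitely
many shells, and each crossing has length at least $1/3$ in the metric $|v|/\tau$. If it lies in some
$Q_j$, it approaches $\Gamma$ inside a region where $\tau\leq C\dist(\cdot,\Gamma)$. In both cases its
length is infinite. So the metric is complete.

\step{Proof of $(b)$.} Put
\[
H_j=3\sum_{i=1}^j\frac{\eps_{i-1}}{\eps_i},\qquad
\omega(t)=\sum_{j\geq1}\eps_j\min\big\{1,e^{-(t-H_j)/2}\big\}.
\]
Since $\sum_{j\geq i}\eps_j\leq2\eps_i$, we have $\sum_j\eps_jH_j\leq6\sum_i\eps_{i-1}<\infty$. Thus
$\int_0^\infty\omega=\sum_j\eps_j(H_j+2)$ is finite, and \eqref{E:omega} holds.

Given $R$, choose $m\geq1$ with $R_m>R+4$, and $R'>R+4$ with $Q_m\subset B_{R'}$. Then $h$ is finite on
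the pieces of level at most $m$. Put $C_1=\max_{Z_m}h$. Let $y\in B_R$ lie in a piece $A$ of level $j$,
and let $f$ be a disc in $A\cap B_R$ with $f(0)=y$. We bound $h(y)$ and $|f'(0)|$ in three cases.

\smallskip
\emph{Case 1: $j\leq m$.} There are finitely many such pieces. Write $A=\varphi(\Delta)$ and
$y=\varphi(\zeta)$, with $\zeta=\hat f(0)$ if $f$ is non-constant, and put
$\varrho=\dist(\zeta,\bdy\Delta)$. Then $h(y)\leq C+\log(1/\varrho)$, and $|f'(0)|\leq C\varrho$ by
\eqref{E:edge}. So $|f'(0)|\leq C'e^{-h(y)}\leq C''\omega(h(y))$.

\smallskip
\emph{Case 2: $j>m$ and $A$ is a strip.} Here we only use that $y\in B_{R+1}$. Follow the strips
downwards: $A$ is attached to a strip of level $j-1$, which is attached to one of level $j-2$, and so on,
until a point of $Z_m$ is reached. Every strip of level greater than $m$ that meets $B_{R+3}$ is short,
and $\sum_i2\eps_{i-1}<1$. By induction, all the strips of level greater than $m$ in this chain are short
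and lie in $B_{R+2}$.

By \eqref{E:strip} and \eqref{E:b}, passing from the starting point of a short strip of level $i$ to the
next point of $Z_{i-1}$ costs at most $2\eps_{i-1}/\eps_i+1\leq3\eps_{i-1}/\eps_i$. Hence, if $\varrho$ is
the distance from $y$ to the edge of $A$,
\[
h(y)\leq C_1+H_j+\log(\eps_j/\varrho),
\]
and $h(y)\leq C_1+H_j$ if $y$ is the starting point of $A$. Therefore
\[
|f'(0)|\leq2\varrho\leq2\eps_j\min\big\{1,e^{-(h(y)-C_1-H_j)}\big\}\leq2\omega(h(y)-C_1).
\]

\smallskip
\emph{Case 3: $j>m$ and $A=A_j$.} By Step~3, and by Case~2 applied at a point of $F_j\cap B(y,1)$, we
have $h(y)\leq1+C_1+H_j$. Since $R<R_j$, the choice of $\varphi_j$ gives
\[
|f'(0)|\leq\eps_j\leq\omega(h(y)-C_1-1).
\]

In view of \eqref{E:omega}, these three estimates prove $(b)$.\qed

\section{Thickening the curve: the proof of Theorem~\ref{T:example}}\label{S:thick}

\begin{proposition}\label{P:thick}
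Let $W\subseteq\C^n$, $n\geq2$, be a domain, and let $\Sigma\subset W$ be a connected closed complex
curve satisfying part~$(a)$ of Proposition~\ref{P:skeleton}. Then there is a Kobayashi complete domain
$\OM$, with $\Sigma\subset\OM\subseteq W$, having the following property. For each disc $f$ in $\OM$, with
$x=f(0)$, there are $s\geq0$ and a disc $F$ in $\Sigma\cap\{\dist(\cdot,f(\D))<1\}$ such that
\begin{equation}\label{E:thick}
|f'(0)|\leq4e^{-s/2}|F'(0)|\quad\text{and}\quad K_{\OM\cap B(x,1)}(x,F(0))\leq3s+5 .
\end{equation}
\end{proposition}

We shall need two classical theorems.

\begin{result}[Siu \cite{Siu}]\label{R:Siu}
A closed Stein subvariety of a complex manifold has a Stein open neighbourhood.
\end{result}

\begin{result}[Hironaka \cite{Hi}; see {\cite[Theorem~1.10]{BiM}}]\label{R:Hi}
Let $g:Y\to\C^l$ be holomorphic and not identically zero on a connected complex manifold, and let
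$Y'\Subset Y$ be open. There is a proper holomorphic surjection $\pi$ from a complex manifold onto $Y'$
such that, in suitable local coordinates $w$ about each point, $g\circ\pi=w^\alpha G(w)$. Here
$w^\alpha$ is a monomial and $G$ is a holomorphic $\C^l$-valued map without zeros.
\end{result}

\begin{proof}[The proof of Proposition~\ref{P:thick}]
Let $d_\tau$ be the distance of the metric $|v|/\tau$. Closed $d_\tau$-balls are compact.

Near each of its points, $\Sigma$ is a finite union of discs through that point. Hence there is a
continuous function $\delta:W\to(0,1]$ with the following property. Whenever $B(x,\delta(x))$ meets
$\Sigma$, there is a disc $f_x$ in $\Sigma\cap B(x,1)$ with
\begin{equation}\label{E:delta}
|f_x'(0)|\geq\delta(x),\qquad K_{\Sigma\cap B(x,1)}(f_x(0),y)\leq1\quad\text{for }y\in\Sigma\cap B(x,\delta(x)).
\end{equation}
Indeed, a small constant has this property near any given point, and the property survives decreasing
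$\delta$.

\step{Step 1. Discs near $\Sigma$.}
This step is a stability argument of the kind used by Brody \cite{Br} and Zaidenberg \cite{Za}. Call a
disc $f$ in $W$ \emph{tame} if $(1-|\zeta|^2)|f'(\zeta)|\leq2\tau(f(\zeta))$ on $\D$. A tame disc
satisfies $d_\tau(f(0),f(\zeta))<2$ for $|\zeta|\leq3/4$. The tame discs centered in a compact set form a
compact family.

We claim that $\Sigma$ has an open neighbourhood $N\subseteq W$ such that every disc $f$ in $N$ is tame
and admits a disc $\tilde f$ in $\Sigma$ with
\begin{equation}\label{E:shadow}
|f(\zeta/2)-\tilde f(\zeta)|<\delta(f(0))\quad\text{for }\zeta\in\D .
\end{equation}

Fix $o\in W$. Put $L_i=\{i\leq d_\tau(o,\cdot)\leq i+1\}$ for $i\geq0$, and
$L_i'=\{d_\tau(\cdot,L_i)\leq2\}$. There is $\eta_i>0$ with this property: if $f$ is tame, $f(0)\in L_i$,
and $\dist(f,\Sigma)<\eta_i$ on $\frac34\overline\D$, then $|f'(0)|<2\tau(f(0))$ and \eqref{E:shadow}
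holds for some $\tilde f$. For otherwise a sequence of counterexamples would converge to a disc
$f_\infty$ with $f_\infty(\frac34\D)\subset\Sigma$. Then $|f_\infty'(0)|\leq\frac43\tau(f_\infty(0))$, and
$\tilde f=f_\infty(\cdot/2)$ would serve for all late terms of the sequence.

Since the family $(L_i')$ is locally finite, the set
\[
N=\bigcap_i\big(\{x\in W:\dist(x,\Sigma)<\eta_i\}\cup(W\setminus L_i')\big)
\]
is open. Every tame disc in $N$ satisfies \eqref{E:shadow} and $|f'(0)|<2\tau(f(0))$. If some disc in $N$
were not tame, Result~\ref{R:Brody} would give a tame disc in $N$ with $|f'(0)|=2\tau(f(0))$. This proves
the claim.

\step{Step 2. Discs transverse to $\Sigma$.}
The curve $\Sigma$ has no compact irreducible component, so it is Stein. By Result~\ref{R:Siu} there is a
Stein domain $Y$ with $\Sigma\subset Y\subseteq N$. Choose a holomorphic map $g:Y\to\C^l$ with zero set
$\Sigma$.

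We claim that there is a locally bounded function $M\geq1$ on $Y$ with the following property. If
$0<|g(x)|<1/M(x)$, there are an integer $a\in[1,M(x)]$ and a holomorphic map $\psi:2\D\to Y$ such that,
with $\vartheta=M(x)|g(x)|^{1/M(x)}$,
\begin{equation}\label{E:psi}
|\psi(t)-x|\leq\vartheta|t-1|,\qquad|g(\psi(t))|\leq|t|^a\,|g(x)|\,e^{\vartheta|t-1|}.
\end{equation}
In particular, $\psi(1)=x$ and $\psi(0)\in\Sigma$.

It suffices to find a constant $M$ for $x$ in a compact set $L$. Apply Result~\ref{R:Hi} over a
neighbourhood of $L$. Cover $\pi^{-1}(L)$ by finitely many unit polydiscs in coordinates as in that
result, each chart being defined on the polydisc of radius $3$. Write $x=\pi(w)$ with $w$ in one of them.
Then $|w^\alpha|\leq C|g(x)|$. So, if $|g(x)|$ is small, there is an index $i$ with $a:=\alpha_i\geq1$ and
$|w_i|\leq C|g(x)|^{1/|\alpha|}$. Put
\[
\psi(t)=\pi(w_1,\dots,tw_i,\dots,w_n).
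\]
Since $\pi$ and $\log|G|$ are Lipschitz on the closed polydisc of radius $2$, \eqref{E:psi} follows.

\step{Step 3. The domain.}
Let $T\subset Y$ be a neighbourhood of $\Sigma$ that is closed in $W$. Choose a smooth plurisubharmonic
exhaustion function $\rho\geq0$ of $Y$ whose Levi form at $y$ is at least $4M(x)\delta(x)^{-2}|v|^2$
whenever $x,y\in T$ and $d_\tau(x,y)\leq2$. This is possible because these lower bounds are locally
bounded in $y$.

For any locally bounded function $m$ on $Y$, there is a smooth convex function $\chi>0$ on $[0,\infty)$
with
\[
1\leq\chi'\leq\chi^2\quad\text{and}\quad\phi:=\chi\circ\rho\geq m .
\]
To get one, take a smooth convex $\chi_0$ with $\chi_0\geq2$, $\chi_0'\geq2$ and $\chi_0\circ\rho\geq m$,
and define $\chi$ by $\chi^{-1}(s)=\chi_0^{-1}(s)-1/s$. As $1/\chi$ is $1$-Lipschitz,
\begin{equation}\label{E:phi}
|\phi(y)-\phi(x)|\leq2\phi(x)^2|\rho(y)-\rho(x)|\quad\text{if }|\rho(y)-\rho(x)|\leq\frac1{2\phi(x)} .
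\end{equation}
Define
\[
u=\log|g|+\phi,\qquad\OM=\{x\in Y:u(x)<0\}.
\]
We now fix $m$. For $x\in\OM$ we have $|g(x)|<e^{-\phi(x)}$, and so
\[
\phi(x)^2\vartheta\leq M(x)\phi(x)^2e^{-\phi(x)/M(x)}.
\]
The right-hand side is as small as we wish once $\phi(x)$ is large. Also, $\rho$ is locally Lipschitz, and
$-\log|g|$ is locally bounded off $\Sigma$. By \eqref{E:psi} and \eqref{E:phi}, we can therefore choose
$m$, depending only on $g,M,\rho,\delta$ and $T$, so that the following hold. First, $\OM\subset T$.
Secondly, for each $x\in\OM\setminus\Sigma$ the map $\psi$ exists, takes values in $B(x,\delta(x))$, and
satisfies
\begin{equation}\label{E:u}
u(\psi(t))\leq u(x)+a\log|t|+\tfrac12|t-1|\quad\text{for }t\in2\D .
\end{equation}

\step{Step 4. The estimates \eqref{E:thick}.}
For $x\in\OM\setminus\Sigma$, define $s\geq0$ by $e^{-s}=\min\{1,|u(x)|/a\}$, and put $x_0=\psi(0)$. Let
$t\in[0,1]$ and $|\zeta|<(1-t+e^{-s})/3$. From \eqref{E:u} and the inequality $\log r\leq r-1$ we get
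\[
a^{-1}u(\psi(t+\zeta))\leq-e^{-s}-\tfrac12(1-t)+\tfrac32|\zeta|<0 .
\]
Consequently,
\begin{equation}\label{E:down}
K_{\OM\cap B(x,1)}(x,x_0)\leq\int_0^1\frac{3\,dt}{1-t+e^{-s}}\leq3s+3 .
\end{equation}
In particular, $\OM$ is connected. For $x\in\Sigma$ put $s=0$ and $x_0=x$. In either case
$x_0\in\Sigma\cap B(x,\delta(x))$, so the disc $f_x$ of \eqref{E:delta} is defined.

Let $f$ be a disc in $\OM$ with $f(0)=x$. Suppose first that $s>0$. We argue as in Sibony \cite{Si}. Put
$c=4M(x)\delta(x)^{-2}$. Since $f$ is tame and $\chi'\geq1$, the function $u\circ f-c|f-x|^2$ is
subharmonic on $\frac34\D$. Its mean over the circle $|\zeta|=1/2$ is at most $-c|f'(0)|^2/4$. Hence
\[
|f'(0)|^2\leq4|u(x)|/c=4ae^{-s}/c\leq\delta(x)^2e^{-s}.
\]
By \eqref{E:delta} and \eqref{E:down}, the disc $F=f_x$ satisfies \eqref{E:thick}.

If $s=0$, then \eqref{E:shadow} and Cauchy's estimate give
\[
|f'(0)|\leq2|\tilde f'(0)|+2\delta(x)\leq4\max\{|\tilde f'(0)|,|f_x'(0)|\}.
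\]
Let $F$ be whichever of $\tilde f$ and $f_x$ attains the maximum. As
$\tilde f(0)\in\Sigma\cap B(x,\delta(x))$, \eqref{E:thick} again follows from \eqref{E:delta} and
\eqref{E:down}.

\step{Step 5. Completeness.}
All discs in $\OM$ are tame, so $d_\tau\leq2K_\OM$. Thus $\OM$ is hyperbolic, and a $K_\OM$-Cauchy sequence
$(z_i)$ converges to a point $z\in T$ with $u(z)\leq0$.

Suppose that $u(z)=0$. Near $z$, the function $u$ is smooth and strictly plurisubharmonic. So its Levi
polynomial $\ell$ at $z$ satisfies $\ell(z)=0$, and $\operatorname{Re}\ell<0$ on $\OM\cap B$ for a small
ball $B$ about $z$. By tameness there are $r>0$ and a smaller ball $B'$ about $z$ such that
$f(r\D)\subset B$ for all discs $f$ in $\OM$ centered in $B'$. Hence, on $\OM\cap B'$, $k_\OM$ is at least
$r$ times the pull-back under $\ell$ of the Poincar\'e metric of the left half-plane. Nearly shortest paths
between late terms of $(z_i)$ stay in $B'$. So $(\ell(z_i))$ is a Cauchy sequence for that Poincar\'e
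metric. This is impossible, as $\ell(z_i)\to0$. Therefore $z\in\OM$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:example}]
Let $W,\Sigma,o,\omega$ be given by Proposition~\ref{P:skeleton}, and $\OM$ by Proposition~\ref{P:thick}.
By the Hopf--Rinow theorem, closed $K_\OM$-balls are compact.

\smallskip
$(a)$ Fix $R$, and let $R',C,h$ be given by Proposition~\ref{P:skeleton}$(b)$ for the radius $R+2$. Let
$D$ be the component of $\OM\cap B_{R'}$ that contains $o$. It contains $\Sigma\cap B_{R+2}$. Applying
\eqref{E:thick} to constant discs, we see that it contains $\OM\cap B_R$.

Let $f$ be a disc in $D$ with $x=f(0)\in B_R$. By the Schwarz lemma, the disc $f(\cdot/(2R'))$ lies in
$B(x,1)$. Apply Proposition~\ref{P:thick} to it. The resulting disc $F$ lies in $\Sigma\cap B_{R+2}$. With
$t=h(F(0))+s$, we get from \eqref{E:thick} and \eqref{E:omega} that
\[
K_D(o,x)\leq3t+5,\qquad|f'(0)|\leq8R'Ce^{-s/2}\omega(h(F(0)))\leq8R'C\omega(t).
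\]
Using \eqref{E:omega} once more, we find a constant $C'$ such that
\begin{equation}\label{E:gold}
|v|\leq C'\,\omega\big(\tfrac13K_D(o,x)\big)\,k_D(x;v)\quad\text{for }x\in\OM\cap B_R,\ v\in\C^n .
\end{equation}

We conclude by the method of \cite{BZ1,BM}. Let $\gamma$ be a $(\lambda,\kappa)$-almost-geodesic of $D$
lying in $B_R$, and put $\mu=\min K_D(o,\gamma(\cdot))$. By \eqref{E:depth} and \eqref{E:gold}, the
Euclidean length of $\gamma$ is at most
\[
2C'\lambda\int_0^\infty\omega\Big(\tfrac13\max\big\{\mu,\tfrac12(\lambda^{-1}t-\kappa)\big\}\Big)\,dt .
\]
By dominated convergence, this tends to $0$ as $\mu\to\infty$.

Now let $p_1\neq p_2$ be points of $B_R\cap\bdy\OM$. Choose $r<|p_1-p_2|/4$ with
$\overline{B(p_1,2r)}\subset B_R$. A $(\lambda,\kappa)$-almost-geodesic of $D$ from $B(p_1,r)$ to
$B(p_2,r)$ has an initial arc in $\overline{B(p_1,2r)}$ of Euclidean length at least $r$. As
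$K_\OM\leq K_D$, it therefore meets
\[
\{x\in\OM\cap\overline{B(p_1,2r)}:K_\OM(o,x)\leq\mu_0\},
\]
where $\mu_0$ does not depend on the path. This is a compact subset of $D$. So $(p_1,p_2)$ is a visible
pair for $K_D$. Taking $U=D\cup B_R$ and $V=B_R$ shows that $\bdy\OM$ is locally visible.

\smallskip
$(b)$ Let $x_j,y_j$ be as in Proposition~\ref{P:skeleton}$(c)$. Passing to a subsequence, we may assume
that $y_j\to q$, with $|q|=1$. We have $K_\OM(x_j,y_j)\to0$ and $x_j\to p:=0\notin\OM$. By completeness,
$K_\OM(o,x_j)\to\infty$. Hence $K_\OM(o,y_j)\to\infty$, and $p,q\in\bdy\OM$. Any $(1,1)$-almost-geodesics
from $x_j$ to $y_j$ have bounded $K_\OM$-diameter, so they escape from $\OM$. Thus $(p,q)$ is not weakly
visible.
\end{proof}

\section{A Wolff--Denjoy-type theorem without tautness}\label{S:WD}

Let $\Omc$ be a compact metrizable space that contains $\overline\OM$ as a dense open subset with totally
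disconnected complement. In the terminology of \cite{Ma}, this is a metrizable admissible
compactification. An example is the closure of $\OM$ in the one-point compactification of $X$. Put
$\bdy_\infty\OM=\Omc\setminus\OM$.

\begin{theorem}\label{T:WD}
Let $\OM\varsubsetneq X$ be a Kobayashi hyperbolic domain with weakly visible boundary, and let
$f:\OM\to\OM$ be holomorphic. Then exactly one of the following holds:
\begin{itemize}[leftmargin=25pt]
\item[$(a)$] some orbit of $f$ is relatively compact in $\OM$;
\item[$(b)$] the iterates $f^\nu$ converge locally uniformly to a point of $\bdy_\infty\OM$.
\end{itemize}
\end{theorem}

If $\OM$ is taut, then $(a)$ implies that all orbits are relatively compact \cite[Theorem~2.4.3]{Ab}, and
one gets the conclusion of \cite[Theorem~6.2]{Ma}. In general, ``some'' cannot be replaced by ``every''.
Indeed, the unit ball of $\C^2$ with the points $(\pm\frac12,0)$ removed has visible boundary, by
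\cite[Theorem~1.11]{Ma}. Its self-map $(z,w)\mapsto(-z,w/2)$ fixes $0$, while the orbit of
$(\frac12,\frac12)$ accumulates at both punctures.

Step~1 below, which replaces tautness, is a recurrence argument in the spirit of Ca\l ka \cite{Ca}.
Step~2 follows Bharali--Maitra \cite{BM} and Karlsson \cite{Ka}. For compactly divergent iterates of an
automorphism of a relatively compact domain, Ganguly \cite[Lemma~6.4]{Ga} also proves convergence without
tautness.

\begin{proof}[The proof of Theorem~\ref{T:WD}]
The alternatives clearly exclude each other. Write $d=K_\OM$.

\step{Step 1.} \emph{If $(f^\nu)$ is not compactly divergent, then $(a)$ holds.}

Since $f$ does not expand $d$, there are $x,y\in\OM$ and integers $n_j$ with $n_{j+1}-n_j\to\infty$ and
$f^{n_j}(x)\to y$. With $m_j=n_{j+1}-n_j$ we then have $f^{m_j}(y)\to y$. For fixed $k\geq0$, the number
$d(f^i(y),f^{i+k}(y))$ is non-increasing in $i$, and it tends to $d(y,f^k(y))$ along $i=m_j$. So it is a
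constant, which we denote by $\|k\|$. Put $\|-k\|=\|k\|$. Then $\|k+k'\|\leq\|k\|+\|k'\|$ for all integers
$k,k'$.

Choose $r>0$ so that the closed $d$-ball $Q$ of radius $r$ about $y$ is compact, and let
$I=\{k\geq0:\|k\|<r\}$. There are $k_1,\dots,k_N$ such that each $k\in I$ has $\|k-k_i\|<r/2$ for some
$i$. Fix $m>\max_ik_i$ with $\|m\|<r/2$. If $k\in I$, then $k+m-k_i\in I$ for some $i$. So $0\in I$, and
$I$ is infinite with gaps at most $m$. The orbit of $y$ thus lies in the compact set
$\bigcup_{i=0}^mf^i(Q)$.

\step{Step 2.} \emph{If $(f^\nu)$ is compactly divergent, then $(b)$ holds.}

No escaping sequence of $(1,\kappa)$-almost-geodesics has endpoints converging to distinct points of
$\bdy_\infty\OM$. For a Hausdorff limit of such paths would be a non-degenerate continuum in
$\bdy_\infty\OM$. It would meet $\bdy\OM$, and suitable subarcs would contradict $(*)$. This has two
consequences.
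\begin{itemize}[leftmargin=25pt]
\item[$(i)$] If $f^{n_j}(x)\to q\in\bdy_\infty\OM$ for one $x$, then $f^{n_j}\to q$ locally uniformly.
Indeed, the points of a compact set can be joined to $x$ by paths $[0,\ell]\to\OM$ of $k_\OM$-speed at
most $1$ lying in a larger compact set. The images of these paths under $f^{n_j}$ are escaping
$(1,\ell)$-almost-geodesics.
\item[$(ii)$] For $p\neq q$ in $\bdy_\infty\OM$, there is a compact set $Q\subset\OM$ such that
$d(x,y)\geq d(x,Q)+d(y,Q)$ for $x$ near $p$ and $y$ near $q$. Indeed, some $Q$ meets all
$(1,1)$-almost-geodesics between such points. Apply this to $(1,\kappa)$-almost-geodesics and let
$\kappa\to0$.
\end{itemize}
Fix $o\in\OM$. By $(i)$, it suffices to show that the orbit of $o$ has only one limit point. Suppose that
it has more.

Assume first that some $d$-bounded subsequence of the orbit converges to a point $q$. Let
$p=\lim f^{n_j}(o)$ be another limit point, and let $Q$ be as in $(ii)$. Define
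\[
\Phi(w)=\inf\Big\{\liminf_{j\to\infty}d(f^{k_j}(o),w)\ :\ f^{k_j}(o)\to q\Big\}.
\]
This function is finite and $1$-Lipschitz. By $(i)$, $f^{k_j}(o)\to q$ implies $f^{k_j+1}(o)\to q$. Hence
$\Phi\circ f\leq\Phi$. Let $w_0$ minimize $\Phi$ on $Q$. By $(i)$, for large $j$ the point
$w=f^{n_j}(w_0)$ is near $p$ and outside $Q$. Then $(ii)$ gives
\[
\Phi(w_0)\geq\Phi(w)\geq\min_Q\Phi+d(w,Q)>\Phi(w_0),
\]
which is absurd.

Therefore $d(o,f^\nu(o))\to\infty$. Choose $k_j\to\infty$ such that $d(o,f^i(o))\leq d(o,f^{k_j}(o))$ for
all $i\leq k_j$, and such that $f^{k_j}(o)$ converges to a point $q$. Let $p\neq q$ be another limit point.
If $f^\nu(o)$ is near $p$ and $j$ is large, then by $(ii)$,
\[
d(o,f^{k_j}(o))\geq d(o,f^{k_j-\nu}(o))\geq d(f^\nu(o),f^{k_j}(o))\geq d(o,f^\nu(o))+d(o,f^{k_j}(o))-C,
\]
where $C=2\max_Qd(o,\cdot)$. So $d(o,f^\nu(o))\leq C$ for infinitely many $\nu$. This contradiction
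completes the proof.
\end{proof}

\end{document}
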